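\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Crossing number is additive up to a constant\\ over minimum cuts of size at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a minimum edge cut between two vertices of a graph $G$, and let $G_1$, $G_2$ be obtained by contracting either side of $F$. The identity $\crn(G)=\crn(G_1)+\crn(G_2)$ is known to hold for $|F|\le3$ and to fail for larger cuts. We prove that it holds up to an absolute additive constant for $|F|\le5$. For $|F|=4$, the error lies between $-2$ and $1$, and both values occur. The threshold five is exact: for every fixed $|F|\ge6$, there are graphs with $\crn(G)=\crn(G_1)$ in which $\crn(G_2)$ is arbitrarily large and at least a constant fraction of $\crn(G)$.
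\end{abstract}

\section{Introduction}

We study how much the crossing number can change when a graph is split along an edge cut. Graphs may have parallel edges, and all drawings are in the sphere.

For $i=1,2$, let $v_i$ be a vertex of degree $d$ in a graph $G_i$. Delete $v_1$ and $v_2$ and join the loose edges in pairs, according to some bijection. The resulting graph $G$ is a \emph{zip product of degree $d$} of $G_1$ and $G_2$ \cite{B}. Following Bokal, Chimani and Lea\~nos \cite{BCL}, we call the side $G_1-v_1$ \emph{green}, the side $G_2-v_2$ \emph{red}, and the $d$ edges between them \emph{blue}. The $d$ ends of the blue edges in one side, counted with multiplicity, are its \emph{terminals}.

A \emph{bundle} in a graph with $d$ terminals consists of $d$ edge-disjoint, possibly trivial, paths from the terminals to a common \emph{sink}. Two edge-disjoint bundles with different sinks are \emph{coherent}. By Menger's theorem, both sides have a bundle exactly when the blue edges form a minimum cut between some green and some red vertex. Our main result concerns such cuts.

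\begin{theorem}\label{th:five}
There is an absolute constant $C$ with the following property. If $G$ is a zip product of degree $d\le5$ of $G_1$ and $G_2$, and each side has a bundle, then
\[|\crn(G)-\crn(G_1)-\crn(G_2)|\le C.\]
\end{theorem}

Earlier results require either a smaller cut or twice as many paths.

\begin{theorem}[\cite{B,BCL,LS}]\label{th:known}
Let $G$ be a zip product of degree $d$ of $G_1$ and $G_2$ with connected sides. If $d\le3$, then $\crn(G)=\crn(G_1)+\crn(G_2)$. If each side has two coherent bundles, then $\crn(G)\ge\crn(G_1)+\crn(G_2)$.
\end{theorem}

Beaudou and Bokal \cite{BB} showed that one bundle per side does not suffice for this inequality when $d\ge4$, and that the deficit can grow quadratically with $d$. To our knowledge, it was not known for any fixed $d\ge4$ whether the deficit is bounded.

For $d=4$, we find the optimal bounds, under a weaker hypothesis that also applies to cubic graphs. A \emph{splitting bridge} of a side is an edge whose removal separates two terminals from the other two. A side with a bundle has no such edge.

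\begin{theorem}\label{th:four}
Let $G$ be a zip product of degree four of $G_1$ and $G_2$ whose sides are connected and have no splitting bridge. Then
\[-2\le\crn(G)-\crn(G_1)-\crn(G_2)\le1,\]
and both bounds are attained.
\end{theorem}

For larger cuts, the crossings of one side can disappear altogether.

\begin{theorem}\label{th:six}
Let $d\ge6$, $f=\lfloor d/2\rfloor$ and $n\ge1$. There is a zip product $G$ of degree $d$ of graphs $G_1$ and $G_2$, with two coherent green bundles and a red bundle, such that
\[\crn(G)=\crn(G_1)=2f(f+1)n\qquad\text{and}\qquad\crn(G_2)\ge n/2.\]
If $d$ is even, then $G$ is $d$-edge-connected.
\end{theorem}

Our starting point is the idea of \cite{BCL} to contract a drawing of $G$ to a pair of dual plane graphs. Three blue edges can be routed along a tree of the opposite color, and Euler's formula pays for the two trees. With four or five blue edges, parts of a tree would be used twice. We show that a 2-connected piece has enough spare vertices and faces to pay for this, up to a constant. We then prevent these constants from accumulating by mirroring parts of the drawing.

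\section{Auxiliary lemmata}

For a connected graph $H$ with terminals $s_1,\dots,s_d$, put
\[m(H)=\min_{z\in V(H)}\sum_{i=1}^d\dist(z,s_i).\]
A \emph{marked graph} is a connected plane graph $H$ with $d$ \emph{marks}, each a short stub attached to a vertex. Every mark lies in an angle of $H$, and its vertex is a terminal. The angles of $H$ correspond to those of the dual $H^*$, so $H^*$ is marked as well. Its terminals are the faces of $H$ that contain the marks.

A \emph{reflection} of $H$ is a marked plane graph obtained by reversing the rotations, marks included, at some set of vertices. For instance, reversing the rotation at a vertex of degree two only moves its marks to the other angle. Let $\mu(H)$ be the minimum of $m(\hat H^*)$ over all reflections $\hat H$ of $H$. In particular, $\mu(H)\le m(H^*)$.

The first lemma adds reflections to the construction of \cite{BCL}.

\begin{lemma}\label{lm:dual}
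Let $G$ be a zip product of $G_1$ and $G_2$ with connected sides. There is a marked graph $H$, with one mark for each blue edge, such that
\[\crn(G_1)+\crn(G_2)-\crn(G)\le\mu(H)+\mu(H^*)-|E(H)|.\]
If both sides have bundles, or neither has a splitting bridge, then the same holds for $H$ and $H^*$.
\end{lemma}

\begin{proof}
Take an optimal drawing of $G$. While it has a crossing that is not red-green, turn that crossing into a vertex, red if a red edge is involved and green otherwise. In one of $G_1$, $G_2$, this subdivides two edges and identifies the new vertices. The crossing number of that graph drops by at most one, since the vertex can be split again at the cost of one crossing. If a terminal moves along a blue edge, paths at that terminal extend along the new edge. Thus both connectivity hypotheses are preserved. It therefore suffices to treat a drawing with $X$ crossings, all red-green, and to find $H$ with $X$ edges such that $\crn(G_1)\le\mu(H)$ and $\crn(G_2)\le\mu(H^*)$.

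Subdivide edges so that each is crossed at most once. Consider a component of the graph formed by the green vertices and uncrossed green edges. The red side is connected, so it lies in one face of this component, together with all incident crossed or blue edges. Hence the component lies in a disk without crossings, which we contract to a vertex. Do this for all green and red components. If $X=0$, we are left with one vertex of each color, and both $G_i$ are planar. Assume that $X>0$.

Ignoring the blue edges, each face of the drawing is now a disk whose boundary alternates between green and red corners, with crossings in between. Suppose that a face has at least four colored corners. Its blue edges are noncrossing chords joining opposite colors, so two of its green corners can be joined by an arc that crosses no blue edge. They belong to different vertices, since otherwise the arc would separate the red side. Identify these vertices along the arc. When no such face remains, the green graph $H$ and the red graph are dual, each has $X$ edges, and the blue edges define their marks. Contractions and identifications preserve the connectivity hypotheses.

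Every vertex of $H$ stands for a disk with a crossing-free interior. Given a reflection $\hat H$, reinsert these disks, mirrored where necessary. Put $v_1$ in a face attaining $m(\hat H^*)$ and extend the marks to it along shortest dual paths. Crossings among the edges at $v_1$ are removed by exchanging initial segments. Thus $\crn(G_1)\le\mu(H)$, and likewise $\crn(G_2)\le\mu(H^*)$.
\end{proof}

We regard two vertices joined by at least two edges as 2-connected, so that every block is a loop, a bridge, or 2-connected. Each block $B$ of a marked graph $H$ inherits $d$ marks: slide every mark along $H$ until it first meets $B$, and leave it in the angle in which it arrives. The blocks of $H^*$ are the marked graphs $B^*$. A bundle of $H$ restricts to a bundle of each block.

\begin{lemma}\label{lm:blocks}
$\mu(H)\le\sum_B\mu(B)$, where $B$ ranges over the blocks of $H$.
\end{lemma}

\begin{proof}
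We first show that $m(J)=\sum_Bm(B)$ for every connected graph $J$ with terminals. Let $\pi_B$ map each vertex to the nearest vertex of the block $B$. Then $\dist(z,s)=\sum_B\dist(\pi_Bz,\pi_Bs)$. Let $z$ attain $m(J)$. If $z\in B$, then $z$ attains $m(B)$, as moving it within $B$ affects no other term. If $z\notin B$, comparing $z$ with $\pi_Bz$ shows that at least half of the terminals project to $\pi_Bz$. Hence $\pi_Bz$ again attains $m(B)$.

Now choose an optimal reflection of each block of $H$. Going through the block tree and mirroring whole blocks if needed, we make these choices agree at the cut vertices. Reversing a rotation does not interleave blocks, so the choices define a reflection $\hat H$. Apply the first paragraph to $\hat H^*$.
\end{proof}

For a block $B$, we write $n=|V(B)|$ and $n^*=|V(B^*)|$. Euler's formula gives $n+n^*=|E(B)|+2$.

\begin{lemma}\label{lm:four}
If $B$ is 2-connected and has four terminals, then $m(B)\le n$. If $s_1=s_2$ and $s_3\ne s_4$, then $m(B)\le n-1$.
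\end{lemma}

\begin{proof}
We may assume that $s_3\ne s_4$. Take a cycle $Z$ through $s_1$ and $s_2$, and two disjoint paths from $s_3$ and $s_4$ to $Z$. This gives four points on $Z$, whose six pairwise distances sum to at most $2|Z|$. So one of them has total distance at most $|Z|$ to the others. Adding the two paths gives $m(B)\le n$. For the second claim, use paths from $s_1$ to $s_3$ and to $s_4$ that share only $s_1$.
\end{proof}

There may be arbitrarily many blocks of the next kind, so for them we cannot afford any loss.

\begin{lemma}\label{lm:two}
Let $B$ be 2-connected, with at most five marks, all lying in at most two angles. Then $\mu(B)+\mu(B^*)\le|E(B)|$.
\end{lemma}

\begin{proof}
If one angle contains all but at most one of the marks, then $m(B)\le n-1$ and $m(B^*)\le n^*-1$, which suffices. Otherwise, let the two angles have vertices $p,p'$ and faces $F,F'$. Then
\[m(B)=2\dist(p,p')\le n,\qquad m(B^*)=2\dist(F,F')\le n^*.\]
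We are done if both inequalities are strict, or if $p=p'$, or if $F=F'$. So assume that $p\ne p'$, $F\ne F'$ and, by duality, $m(B)=n$. Then $B$ has a Hamiltonian cycle $Z$ formed by two shortest paths from $p$ to $p'$.

Suppose that $F$ is a digon. Reversing the rotation of $B^*$ at $F$ replaces $p$ by a neighbor, which is closer to $p'$. Thus $\mu(B^*)\le n-2$, and we are done. The same applies to $F'$. So assume that neither face is a digon; in particular, $n\ge4$.

Call an edge a \emph{rung} if its ends are not consecutive on $Z$. No rung is incident with $p$ or $p'$. Hence each of $p,p'$ lies on exactly two faces that are not digons, one on each side of $Z$. We can pass between these two faces at $p$ with at most $\deg(p)-2$ crossings. Indeed, if $\deg(p)=2$, we reverse the rotation at $p$, and otherwise we cross the smaller of the two parallel classes at $p$. The same holds at $p'$.

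Consider two routes from $F$ to $F'$, one through each side of $Z$. Together they change sides once at $p$ and once at $p'$, and otherwise they cross only rungs, each at most once. Their total cost is at most $|E(B)|-n$. Using the cheaper route twice gives $\mu(B)\le|E(B)|-n$, while $\mu(B^*)\le n$.
\end{proof}

The bound $m(B)\le n$ fails for five terminals evenly spaced on a long cycle. For five terminals, we therefore use the bundle. A \emph{necklace} consists of distinct vertices $y_0,\dots,y_9$ and edge-disjoint connected subgraphs $N_1,\dots,N_9$, its \emph{beads}, such that:
\begin{itemize}
\item $N_j$ contains two edge-disjoint paths from $y_{j-1}$ to $y_j$, and no terminal;
\item $N_j$ and $N_{j+1}$ share only $y_j$, and other pairs of beads are disjoint;
\item edges outside the beads meet the beads only in $y_0$ and $y_9$.
\end{itemize}
Below, $O(1)$ stands for an absolute constant.

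\begin{lemma}\label{lm:necklace}
Let $H$ be a connected graph with $n$ vertices and five terminals. If $H$ has a bundle and no necklace, then $m(H)\le n+O(1)$.
\end{lemma}

\begin{proof}
Subdivide every edge once, and attach a new leaf, called a \emph{source}, for each terminal. The \emph{length} of a walk will count only its visits to original vertices. We need five walks from the sources to a common vertex, of total length at most $n+O(1)$.

\emph{Tight cuts.} Let $P_1,\dots,P_5$ be a bundle from the sources to an original vertex $w$, and let $\ell(y)$ be the number of its paths containing $y$. Call $y$ \emph{shared} if $\ell(y)\ge2$. Choose the bundle to minimize its \emph{excess}, the sum of $\ell(y)-1$ over all shared vertices. A \emph{tight cut} is a subset of $\bigcup V(P_i)$ that meets each $P_i$ exactly once and meets every path from a source to $w$.

Every shared vertex $y$ lies in a tight cut. To see this, give each vertex $z$ the capacity $\max\{1,\ell(z)\}$. By minimality, lowering the capacity of $y$ by one leaves no flow of value five. So $y$ lies in a vertex cut of capacity five, and such a cut is tight. By the usual uncrossing of minimum cuts, two tight cuts can be replaced by the two formed by their earlier and their later vertices on each $P_i$. Thus there is a chain of tight cuts, ordered along all five paths from the set of sources to $\{w\}$, whose union contains every shared vertex.

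For a cut $K$ of the chain, let $A(K)$ be the set of vertices reachable from the sources without meeting $K$. The \emph{segment} between $K$ and a later cut $K'$ is induced by $(A(K')\cup K')\setminus A(K)$. It meets each $P_i$ in a subpath, and only vertices of $K\cup K'$ have neighbors outside it.

\emph{Sections.} The absence of necklaces is used as follows.
\begin{quote}
$(*)$ Let $J$ be an induced subgraph in which at most ten vertices have outside neighbors, and let $Q_1,Q_2$ be edge-disjoint paths in $J$. Then only $O(1)$ vertices meet every path in $J$ from the first vertices of $Q_1,Q_2$ to their last vertices.
\end{quote}
Indeed, such vertices occur in the same order on $Q_1$ and $Q_2$, and they divide the component containing these paths into a chain of beads. Only $O(1)$ beads contain a terminal or a vertex with an outside neighbor. Nine consecutive other beads would form a necklace.

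Suppose that a component of a segment meets just two of the five subpaths. Each shared vertex in it is the intersection of this component with a tight cut, so by $(*)$ there are $O(1)$ of them. Hence there is a constant $L$ such that every segment with at least $L$ shared vertices has a component meeting three subpaths.

A tight cut has at most two shared vertices. Starting at the sources, we can therefore divide the chain into consecutive segments, called \emph{sections}, each with $L$ or $L+1$ shared vertices outside its first cut. Group them into \emph{windows} of $31$ sections. This leaves a remainder with $O(1)$ shared vertices. Let $\eta=O(1)$ bound the excess in any window.

The \emph{slack} of a window is the sum of two quantities: the number of its original vertices that lie on no $P_i$, and the total length saved by replacing its five subpaths by shortest paths with the same ends. If all windows have slack at least $\eta$, these replacements give five walks to $w$ of total length at most $n+O(1)$. Otherwise, consider the first window with slack less than $\eta$, between the cuts $K$ and $K'$. Making the replacements in the earlier windows, we reach $K$ with total length at most the number of original vertices in $A(K)\cup K$.

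\emph{A new sink.} In this window, each subpath of a $P_i$ is within $O(1)$ of being shortest. Each path in the window whose interior avoids the bundle has length $O(1)$. So in each of its sections, some $P_i$ comes within distance $O(1)$ of two other paths $P_j,P_k$. There are $30$ choices of $(i,\{j,k\})$, so two sections have the same one, say $(2,\{1,3\})$.

After exchanging $P_1$ and $P_3$ if needed, we find in the window vertices $p,q,r$ in this order on $P_2$, vertices $p',r'$ in this order on $P_1$, and a vertex $q'$ on $P_3$, with $p,q,r$ within distance $O(1)$ of $p',q',r'$, respectively. Here $p,q,p',q'$ come from the first of the two sections and $r,r'$ from the second. It follows that
\[|P_2[p,q]|\le|P_2[p,r]|\le|P_1[p',r']|+O(1).\]

We lead all five walks to $q$. The second follows $P_2$, and the third leaves $P_3$ at $q'$. The first leaves $P_1$ at $p'$, goes to $p$, and follows $P_2[p,q]$. This repeated use of $P_2[p,q]$ is paid for by the unused $P_1[p',r']$.

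Let $k_i$ be the vertex of $P_i$ in $K'$, and let $J$ be obtained by deleting $A(K')$. The final parts of $P_2,\dots,P_5$ show that $J$ has two edge-disjoint paths from $k_4,k_5$ to $k_2,k_3$, in some order. Choose such paths $Q_1,Q_2$ with the fewest common vertices. By the capacity argument above, every common vertex separates their first vertices from their last ones. By $(*)$, their total length exceeds the number of original vertices of $J$ by at most $O(1)$. The last two walks follow $P_4,P_5$ to $K'$, then $Q_1,Q_2$, and then $P_2,P_3$ backwards to $q$ and $q'$. One of them continues from $q'$ to $q$.

Before, within, and after the chosen window, the total length is at most the number of original vertices plus $O(1)$. These three parts overlap only in $K\cup K'$.
\end{proof}

\begin{lemma}\label{lm:five}
There is a constant $C_0$ such that $m(B)+m(B^*)\le|E(B)|+C_0$ whenever $B$ is 2-connected, has five marks, and both $B$ and $B^*$ have bundles.
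\end{lemma}

\begin{proof}
If neither graph has a necklace, use Lemma~\ref{lm:necklace} and Euler's formula. Otherwise, assume by duality that $B$ has one. We remove a bead without decreasing $m(B)+m(B^*)-|E(B)|$, and conclude by induction.

Two faces $F,F'$ of $B$ run along the necklace. The duals of the seven beads $N_2,\dots,N_8$ are parallel pieces of $B^*$ between $F$ and $F'$, with no terminals in their interiors. At most one of them has the sink of the bundle of $B^*$ in its interior. Each of the five paths of this bundle traverses at most one of the others, as it visits $F$ and $F'$ at most once. So the bundle avoids the piece dual to some $N_j$.

Delete this piece from $B^*$; equivalently, contract $N_j$ to a vertex $y$, obtaining $B'$. Other parallel pieces remain, so both graphs are still 2-connected. Both still have bundles, and $m(B^*)\le m(B'^*)$.

Take shortest paths from the terminals to a vertex $z$ attaining $m(B')$. If $z\ne y$, at most two of them pass through $y$, since otherwise $y$ would be better than $z$. If $z=y$, at least three arrive at the same end of $N_j$, and we take that end as their common vertex in $B$. In either case, at most two paths need to be extended across $N_j$. Hence
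\[m(B)\le m(B')+2\dist_{N_j}(y_{j-1},y_j)\le m(B')+|E(N_j)|.\qedhere\]
\end{proof}

The last lemma provides the lower bounds for our examples.

\begin{lemma}\label{lm:annulus}
Let $f\ge1$ and $W=2f+2$. Let $2W$ arcs, called spokes, join the boundary circles of an annulus, with ends in the cyclic order $1,\dots,2W$ or its reverse on each circle. Let $R$ be a curve in the annulus that starts on one circle between spokes $2W$ and $1$, and ends on the other between spokes $W$ and $W+1$. If the spokes have $c$ mutual crossings and $r$ crossings with $R$, then $c+fr\ge fW$.
\end{lemma}

\begin{proof}
Three curves joining the circles have an odd total number of mutual crossings exactly when their cyclic orders on the two circles differ. Indeed, this parity is unchanged by homotopy and by adding a full twist to one curve.

Suppose that the spokes are ordered in the same direction on both circles. Then spokes $i\le W<j$ must cross unless one of them crosses $R$. For $r<W$, this gives $c\ge W(W-r)\ge f(W-r)$, and for $r\ge W$ the claim is trivial.

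If the directions are opposite, two spokes from the same half, $\{1,\dots,W\}$ or $\{W+1,\dots,2W\}$, must cross whenever they cross $R$ with equal parity. Thus $c\ge4\binom{W/2}{2}=fW$.
\end{proof}

\section{Additivity theorems and consequences}

Call a block \emph{branching} if its marks occupy at least three angles. Let $B,B'$ be different blocks. All marks outside the angle of $B$ leading to $B'$ lie in the angle of $B'$ leading to $B$. So any three marks lie in three different angles of at most one block.

\begin{proof}[Proof of Theorem~\ref{th:five}]
Take optimal drawings of $G_1$ and $G_2$, remove small disks around $v_1$ and $v_2$, and join the loose edges through an annulus. This gives $\crn(G)\le\crn(G_1)+\crn(G_2)+\binom d2$.

For the lower bound, discard the components of the sides that have no terminals; they contribute equally to $\crn(G)$ and to $\crn(G_1)+\crn(G_2)$. The sides are now connected. By Theorem~\ref{th:known}, we may assume that $d\in\{4,5\}$. Lemmas~\ref{lm:dual} and~\ref{lm:blocks} give
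\begin{equation}\label{eq:sum}
\crn(G_1)+\crn(G_2)-\crn(G)\le\sum_B\bigl(\mu(B)+\mu(B^*)-|E(B)|\bigr).
\end{equation}
If $B$ has one edge, then one of $B,B^*$ is a loop, with $m=0$. The other is a bridge, with $m\le1$ because of its bundle. The term of such a block is therefore at most zero. By Lemma~\ref{lm:two}, so is the term of every other block that is not branching. There are at most $\binom53$ branching blocks, and each contributes at most a constant, by Lemmas~\ref{lm:four} and~\ref{lm:five}.
\end{proof}

Our examples are built from \emph{rings}, that is, cycles in which every edge has a large multiplicity $M$. In a drawing with fewer than $M/2$ crossings, each ring contains an uncrossed copy of its cycle, and we delete its other edges. In the graphs to which we apply this, rings have no chords and deleting a ring leaves a connected graph. Each ring then bounds an empty disk.

For $k\ge3$ and $1\le l<k$, let $P(k,l)$ consist of two disjoint rings
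\[p\,a_1\cdots a_k\,p\qquad\text{and}\qquad b_1\cdots b_l\,p'\,b_{l+1}\cdots b_k\,b_1,\]
together with the $k$ single \emph{spokes} $a_ib_i$. In its natural plane drawing, the spokes form two \emph{cables}, of $l$ and $k-l$ edges. One of the two faces between the cables is incident with $p$, and the other with $p'$.

\begin{proof}[Proof of Theorem~\ref{th:four}]
Consider again \eqref{eq:sum}. A bridge has $m\le1$, as it is not splitting, so only branching blocks can have positive terms. If there is at most one branching block, the sum is at most two by Lemma~\ref{lm:four}.

Otherwise, there are exactly two, and each has its marks distributed as $2,1,1$, because there are only four triples of marks. In such a block, the two single marks differ in their vertices or in their faces. The second part of Lemma~\ref{lm:four} applies to $B$ or to $B^*$, so the term of $B$ is at most one. This proves the lower bound.

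Up to reversal, two cyclic orders of four edges differ by at most one exchange of neighbors. So one crossing suffices in the annulus of the previous proof. It is needed when two wheels with four spokes are zipped at their hubs by a bijection that does not respect their cyclic orders.

For the other extreme, obtain the red side from $P(12,6)$ by inserting a ring vertex between $a_6,a_7$ and another between $b_{12},b_1$. Its terminals are these two vertices, $p$ and $p'$. Each of the two faces between the cables is incident with two terminals, one on each ring. The green side consists of rings $x_1x_2x_3x_4$ and $y_1y_2y_3y_4$ and the edges $x_1y_1$, $x_3y_3$. Put one green ring in each of the two faces, draw $x_1y_1$ across one cable, and draw $x_3y_3$ across the other. Join $x_2,x_4,y_2,y_4$ to the red terminals facing them. This defines $G$, and shows that $\crn(G)\le12$.

In $G_2$, the edges at $v_2$ form two edge-disjoint curves $R$ as in Lemma~\ref{lm:annulus}, with $f=2$. Averaging the two inequalities gives $\crn(G_2)\ge12$. In an optimal drawing of $G_1$, contract the two empty disks. The cycle formed by $x_1y_1$ and $x_3y_3$ then crosses each of the two digons at $v_1$ in a contracted vertex. It must cross each of them again, so $\crn(G_1)\ge2$.
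\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:six}]
Let $W=2f+2$ and $M>2nfW$. The green side is a chain of $n$ copies of $P(2W,W)$, with $p'$ of each copy identified with $p$ of the next. The red side is such a chain of $n$ copies of $P(f,1)$. Join the first vertices of the chains by $f$ blue edges, and their last vertices by $d-f$ blue edges.

The red chain has $f$ edge-disjoint paths between its ends, which give a bundle. The green chain has $d$ such paths, which give two coherent bundles with sinks at its ends. A cut of $G$ that splits a ring has at least $2M$ edges. Contracting all rings leaves a cycle with multiplicities at least $f$. Hence $G$ is $2f$-edge-connected.

\emph{A drawing of $G$.} Take nested circles $Z_1,\dots,Z_n$, where consecutive circles touch, at distinct points. Add one more vertex on $Z_1$ and one on $Z_n$. This is a green path with doubled edges, and its plane dual is a red path with doubled edges. Draw both, so that each edge crosses only its dual edge. Their first vertices, and likewise their last vertices, can be joined by uncrossed blue edges.

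Every digon, green or red, has the preceding edges of its chain on one side and the following edges on the other. At the ends of a chain, the blue edges play this role. We may therefore replace each digon by a plane copy of the appropriate $P(k,l)$, with a cable along each of its two edges. Each pair of dual digons gives $W\cdot1+W(f-1)$ crossings. Thus $\crn(G)\le nfW$.

In any drawing of $G$, we can extend the blue edges along the red bundle to its sink, delete the rest of the red side, and remove the intersections among the extended edges. This gives $\crn(G_1)\le\crn(G)$.

\emph{The crossing number of $G_1$.} Take an optimal drawing, in which the rings bound empty disks. Let the spokes of the $t$-th copy have $c_t$ mutual crossings, $u_t$ crossings with edges at $v_1$, and $e_t$ crossings with spokes of other copies. Choose a random path $R$ from $p$ to $p'$ outside this copy. It uses a uniformly random edge from $v_1$ to each end of the chain, a uniformly random spoke of every other copy, and uncrossed ring edges. Its expected number of crossings with the spokes of the $t$-th copy is at most $u_t/f+e_t/(2W)$. By Lemma~\ref{lm:annulus},
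\[fW\le c_t+u_t+\frac{f}{2W}\,e_t\le c_t+u_t+\frac{e_t}2.\]
Summing over $t$ gives $\crn(G_1)\ge nfW=2f(f+1)n$.

\emph{The crossing number of $G_2$.} Since $f\ge3$, the simple graph underlying $P(f,1)$ is a subdivided prism. Its embedding is unique, and no face is incident with both $p$ and $p'$. But $G_2$ joins these vertices by a path outside the copy. So every drawing of $G_2$ has a crossed edge in each of the $n$ copies, and $\crn(G_2)\ge n/2$.
\end{proof}

Theorems~\ref{th:five} and~\ref{th:six} together decide approximate additivity for every cut size.

\begin{corollary}
Fix $d$. Let $G$ range over all graphs with a cut of size $d$ that is a minimum cut between two vertices, and let $G_1,G_2$ be obtained by contracting either side. The following are equivalent:
\begin{enumerate}
\item $|\crn(G)-\crn(G_1)-\crn(G_2)|$ is bounded;
\item $\crn(G_1)+\crn(G_2)=(1+o(1))\crn(G)$ as $\crn(G)\to\infty$;
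\item $d\le5$.
\end{enumerate}
\end{corollary}

Theorem~\ref{th:four} also covers the cuts that are natural for cubic graphs.

\begin{corollary}
Let $F$ be a smallest edge cut of a connected graph $G$ with a cycle on each side, and let $G_1,G_2$ be obtained by contracting either side. If $|F|=4$, then
\[\crn(G_1)+\crn(G_2)-2\le\crn(G)\le\crn(G_1)+\crn(G_2)+1.\]
\end{corollary}

\begin{proof}
By minimality, both sides are connected. If one had a splitting bridge, one of the two resulting parts would contain a cycle, and only three edges would leave that part.
\end{proof}

We have not determined the best constant for $d=5$, nor the largest possible ratio $(\crn(G_1)+\crn(G_2))/\crn(G)$ for $d\ge6$. This ratio never exceeds two, since $\crn(G_i)\le\crn(G)$. For $d=6$, the graphs of Theorem~\ref{th:six} have ratio at least $49/48$.

\end{document}
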